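\documentclass[a4paper,11pt]{amsart}
\usepackage{fullpage,amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Zz}{\mathbf{Z}}
\newcommand{\Rr}{\mathbf{R}}
\newcommand{\proba}{\mathbf{P}}
\newcommand{\expect}{\mathbf{E}}
\newcommand{\charfun}{\mathbf{1}}
\newcommand{\Lb}{\mathcal{L}}
\newcommand{\bon}{\mathcal{B}}
\newcommand{\rays}{\mathcal{R}}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Random walks on $SL(n,\Zz)$ without the large sieve}
\author{Claude}
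\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Kowalski's theorem that a random
walk on $SL(n,\Zz)$ almost surely has reducible characteristic polynomial
only finitely often. It yields exponential decay of the probability of
reducibility for every $n\geq 2$ and every finite symmetric generating set.
There is no reduction modulo primes, and no use of Property $(T)$, Property
$(\tau)$, algebraic groups or ergodic theory. Their place is taken by two
observations: a polynomial changes sign a bounded number of times, and a
non-zero sequence with sum zero changes sign at least once.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The classical way to show that most polynomials in a family are irreducible
is to reduce them modulo primes and to sieve. In~\cite{kowalski}, Kowalski
set up an abstract large sieve which makes this possible for characteristic
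polynomials along a random walk on an arithmetic group. The sieve inequality
itself is formal. The difficulty lies in applying it, since the walk must
equidistribute modulo exponentially large primes.
\par
This paper is concerned with the main application of~\cite{kowalski}, which
made quantitative a result of Rivin~\cite{rivin}. We prove it in the
following form.

\begin{theorem}\label{th-main}
Let $n\geq 2$, and let $S$ be any finite symmetric generating set of
$G=SL(n,\Zz)$. Put $X_k=\xi_1\cdots\xi_k$, where the $\xi_i$ are independent
and uniformly distributed on $S$. Then
\begin{equation}\label{eq-main}
\proba(\det(X_k-T)\text{ is reducible in }\Zz[T])\ll e^{-ck}
\end{equation}
for $k\geq 0$, with $c>0$ and the implied constant depending only on $n$ and
$S$. In particular, with probability one, $\det(X_k-T)$ is irreducible for
all large $k$.
\end{theorem}

The last assertion is~\cite[Th.~1.2]{kowalski}. The bound~(\ref{eq-main}) is
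obtained there for $n\geq 3$, and with $e^{-c\sqrt{k}}$ in place of $e^{-ck}$
for $n=2$ (see~\cite[\S 9]{kowalski}).
\par
Rivin~\cite{rivin} noticed that the matrices to be avoided lie on a
hypersurface, because a factor of the characteristic polynomial must have
constant term $\pm 1$. So Theorem~\ref{th-main} will follow from the next
statement.

\begin{theorem}\label{th-escape}
With the same notation, let $f$ be a real polynomial of degree $\leq D$ in
the matrix entries which does not vanish identically on $G$. Then
$$
\proba(f(X_k)=0)\ll e^{-ck}
$$
for $k\geq 0$, with $c>0$ and the implied constant depending only on $n$,
$S$ and $D$.
\end{theorem}

Both theorems are known today, and our contribution is the proof. We know of
three earlier approaches to estimates of this kind.
\par
The quickest reduces modulo a single prime of exponential size; see Lubotzky
and Meiri~\cite[\S 2.3]{lm}, who credit Bourgain, Gamburd and
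Sarnak~\cite{bgs}. This removes the sieve but keeps its hardest input, the
uniform expansion of the groups $SL(n,\Zz/p\Zz)$. That input is a substantial
theorem, usually derived from Kazhdan's Property $(T)$ for $n\geq 3$ and from
Selberg's eigenvalue bound for $n=2$.
\par
The second uses large deviation estimates for products of random matrices.
In this way Aoun~\cite{aoun} treats $n=2$, and also $n\geq 3$ under a
condition on the Lyapunov exponents.
\par
The third, due to Becker and Breuillard~\cite{bb}, is the closest to ours.
They prove a far more general and uniform theorem by first establishing a
spectral gap for permutation representations on coset spaces, and then
passing from cosets to subvarieties. Their gap rests on the Height Gap
theorem. As they explain, a non-uniform gap can also be obtained from
invariant means and Furstenberg's lemma on measures on projective space,
following~\cite{furstenberg-borel} and~\cite{shalom}.
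\par
We keep these two steps, and carry out each of them by hand. The spectral gap
comes from counting sign changes, using that $G$ is generated by unipotent
elements and also by elements of finite order. We have not found this
argument in the literature. The second step is done for linear subspaces
only, where it is an induction based on Jensen's inequality. The only
property of $G$ which we take for granted is that the elementary matrices
generate it.
\par
\medskip
Section~\ref{sec-gap} proves the spectral gap, Section~\ref{sec-subspaces}
deals with subspaces, and Section~\ref{sec-reducible} deduces the two
theorems. Although we have no need of the abstract large sieve
inequality~\cite[Prop.~2.4]{kowalski}, the Appendix records a proof of it in
a few lines, by a classical method. The other applications given
in~\cite{kowalski} are not treated here (see Remark~\ref{rm-limits}).

\medskip
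\textbf{Notation.} Throughout, $G$, $S$ and $(X_k)$ are as in
Theorem~\ref{th-main}, with $X_0=1$. For $i\neq j$, the matrix $E_{i,j}(t)$
is the identity matrix with an extra entry $t$ in position $(i,j)$. The
\emph{elementary matrices} are the $E_{i,j}(\pm 1)$; they generate $G$ by the
Euclidean algorithm. The function $\sgn$ takes the three values $-1$, $0$,
$1$. Lines and subspaces are always linear. We write $A\ll B$ for
$|A|\leq CB$, and call $C$ the implied constant.

\section{Sign changes and the spectral gap}\label{sec-gap}

We begin by describing the representations to which the argument applies.

\begin{definition}
Let $d\geq 1$. A representation of $G$ on a finite-dimensional real vector
space $V$ is \emph{polynomial of degree $\leq d$} if, for every elementary
matrix $u$, every $v\in V$ and every linear form $\lambda$ on $V$, the
function $t\mapsto\lambda(u^tv)$ on $\Zz$ is a polynomial of degree $\leq d$.
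\end{definition}

In that case $\ext{r}V$ is polynomial of degree $\leq rd$, since its matrix
coefficients in the usual basis are $r\times r$ minors. The goal of this
section is the following estimate.

\begin{proposition}\label{pr-lines}
Let $V$ be polynomial of degree $\leq d$ and of dimension $\leq N$. There
exists $\rho<1$, depending only on $n$, $S$, $d$ and $N$, such that
$$
\proba(X_kv\in L)\leq 2\rho^k
$$
for all $k\geq 0$, all lines $L\subset V$ and all $v\in V$ not fixed by $G$.
\end{proposition}

Let $\rays$ be the set of half-lines $\Rr_{>0}v$, where $v\in V$ is not fixed
by $G$. The group $G$ permutes $\rays$, and the sign of a linear form on a
half-line is well defined. For $u$ elementary and $\lambda$ a linear form,
put
$$
A(u,\lambda)=\{\omega\in\rays\,\mid\,
\sgn\lambda(u\omega)\neq\sgn\lambda(\omega)\}.
$$
The first lemma says that finitely many such sets cover $\rays$. The second
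says that an almost invariant function has little mass on any one of them.

\begin{lemma}\label{lm-cover}
The set $\rays$ is a union of at most $m$ sets $A(u,\lambda)$, where
$m\geq 1$ depends only on $n$ and $N$.
\end{lemma}

\begin{proof}
Let $a=E_{i,j}(1)$ and $b=E_{j,i}(-1)$. In the coordinates $i$, $j$, we have
$$
ab=\begin{pmatrix}0&1\\-1&1\end{pmatrix},\qquad
aba=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
$$
which have order $6$ and $4$. Since $a=(ab)^{-1}(aba)$, the group $G$ is
generated by finitely many elements $\tau$ with $\tau^{12}=1$. Fix these
generators, an expression of each of their powers as a product of elementary
matrices, and a basis of $V$.
\par
Suppose $v$ is not fixed by $G$. Then there are a generator $\tau$ and a
coordinate $x$ on $V$ such that the linear form $\mu=x\circ(\tau-1)$ is
non-zero at $v$. But
$$
\sum_{j=0}^{11}\mu(\tau^jv)=x(\tau^{12}v-v)=0,
$$
so $\mu(\tau^jv)$ and $\mu(v)$ have opposite signs for some $j\leq 11$. Let
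$\tau^j=u_1\cdots u_l$ be the chosen expression. In the sequence
$$
\mu(v),\quad \mu(u_1v),\quad \mu(u_1u_2v),\quad\ldots,\quad
\mu(u_1\cdots u_lv),
$$
two consecutive terms have different signs. This means that, for some $i$,
the half-line of $v$ lies in $A(u_i,\mu\circ u_1\cdots u_{i-1})$. That set is
determined by $(\tau,x,j,i)$, and the number of such quadruples is bounded in
terms of $n$ and $N$.
\end{proof}

Let $\ell^2(\rays)$ be the real Hilbert space of square-summable functions on
the set $\rays$.

\begin{lemma}\label{lm-mass}
For any set $A=A(u,\lambda)$ and any $\varphi\in\ell^2(\rays)$, we have
$$
\sum_{\omega\in A}\varphi(\omega)^2
\leq 4d\,\|\varphi\|\,\|\varphi\circ u-\varphi\|.
$$
\end{lemma}

\begin{proof}
Let $\omega=\Rr_{>0}v\in\rays$ and $P(t)=\lambda(u^tv)$. If $u^t\omega\in A$,
then $P$ is a non-zero polynomial with a root in $[t,t+1]$. Hence
\begin{equation}\label{eq-visits}
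|\{t\in\Zz\,\mid\, u^t\omega\in A\}|\leq 2d
\qquad\text{for all }\omega\in\rays.
\end{equation}
In particular, a point $\omega\in A$ is not periodic under $u$, so that
$\varphi(u^t\omega)\to 0$ as $t\to+\infty$. Writing
$\delta=|(\varphi\circ u)^2-\varphi^2|$, we get by telescoping
$$
\varphi(\omega)^2\leq\sum_{t\geq 0}\delta(u^t\omega)
\qquad\text{for }\omega\in A.
$$
Now sum over $\omega\in A$. By~(\ref{eq-visits}), each point of $\rays$
occurs at most $2d$ times on the right. By Cauchy's inequality, the total is
therefore at most
$$
2d\sum_{\omega\in\rays}\delta(\omega)
\leq 2d\,\|\varphi\circ u+\varphi\|\,\|\varphi\circ u-\varphi\|
\leq 4d\,\|\varphi\|\,\|\varphi\circ u-\varphi\|,
$$
as claimed.
\end{proof}

What remains is a standard computation, which goes back to
Kesten~\cite{kesten}.

\begin{proof}[Proof of Proposition~\ref{pr-lines}]
Choose $q$ so that each elementary matrix is a product of at most $q$
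elements of $S$. For a unit vector $\varphi\in\ell^2(\rays)$, the two lemmas
and the triangle inequality give
\begin{equation}\label{eq-gap}
1\leq 4dm\max_{u\text{ elementary}}\|\varphi\circ u-\varphi\|
\leq 4dmq\max_{s\in S}\|\varphi\circ s-\varphi\|.
\end{equation}
Put $\eps=(4dmq)^{-1}$ and $\rho=1-\eps^2/(2|S|)$, and consider the operator
$$
M\varphi=\frac{1}{|S|}\sum_{s\in S}\varphi\circ s.
$$
Applying~(\ref{eq-gap}) to $\psi=|\varphi|$, we find
$$
|\langle M\varphi,\varphi\rangle|\leq\langle M\psi,\psi\rangle
=1-\frac{1}{2|S|}\sum_{s\in S}\|\psi\circ s-\psi\|^2\leq\rho.
$$
Since $S=S^{-1}$, the operator $M$ is self-adjoint, and so $\|M\|\leq\rho$.
For any $\omega$, $\omega'\in\rays$, it follows that
$$
\proba(X_k\omega=\omega')
=\langle M^k\charfun_{\{\omega'\}},\charfun_{\{\omega\}}\rangle\leq\rho^k.
$$
A line contains at most two elements of $\rays$, whence the result.
\end{proof}

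\begin{remark}
(1) In~\cite[\S 9]{kowalski}, the bottom of the spectrum is controlled by
means of a relation of odd length in $S$, which need not exist for $n=2$.
Here we work on all of $\ell^2(\rays)$, not on the functions of mean zero, so
replacing $\varphi$ by $|\varphi|$ handles both ends of the spectrum.
\par
(2) Deriving a gap from a finite covering by sets of small mass is a familiar
device. See Burger~\cite{burger} for $SL(2,\Zz)$ acting on the plane, and the
``ping-pong with overlaps'' of~\cite{bb}. The point of Lemma~\ref{lm-cover}
is that elements of finite order supply such a covering in every polynomial
representation, with no knowledge of its structure.
\end{remark}

\section{From lines to subspaces}\label{sec-subspaces}

We now replace the line $L$ by any proper subspace. Induction on the
dimension is the usual way of proving that Furstenberg's stationary
measures~\cite{furstenberg-products} give no mass to subspaces, and the use
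of independent copies is the decoupling trick of Littlewood--Offord theory
(see, e.g.,~\cite{ctv}). For the corresponding step with general
subvarieties, see~\cite[\S 7]{bb}.

\begin{proposition}\label{pr-subspaces}
Let $V\neq 0$ be polynomial of degree $\leq d$ and of dimension $\leq N$, and
let $v\in V$ be a vector whose orbit spans $V$. For all subspaces $W\neq V$
and all $k\geq 0$, we have
$$
\proba(X_kv\in W)\ll e^{-ck},
$$
with $c>0$ and the implied constant depending only on $n$, $S$, $d$ and $N$.
\end{proposition}

\begin{proof}
Choose $\rho<1$ as in Proposition~\ref{pr-lines} for degree $\leq Nd$ and
dimension $\leq 2^N$, so that it is valid for all exterior powers of $V$. For
$0\leq r<\dim V$, let
$$
p_r(k)=\sup_{\dim W\leq r}\proba(X_kv\in W).
$$
We claim that, for $1\leq r<\dim V$ and $k$, $l\geq 0$,
\begin{equation}\label{eq-rec}
p_r(k+l)^r\leq r\,p_{r-1}(k)+2\rho^l.
\end{equation}
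Since $p_0(k)=0$, the proposition follows from~(\ref{eq-rec}) by induction on
$r$, taking $l=k$ or $l=k+1$.
\par
To prove the claim, it is enough to consider $W$ of dimension exactly $r$.
Let $Y$, $Z_1$, \dots, $Z_r$ be independent, with $Y$ distributed like $X_l$
and each $Z_i$ like $X_k$. Jensen's inequality gives
$$
\proba(X_{k+l}v\in W)^r
\leq\expect\bigl(\proba(YZ_1v\in W\mid Y)^r\bigr)
=\proba(YZ_iv\in W\text{ for }1\leq i\leq r).
$$
We split the last event in two.
\par
If the vectors $Z_iv$ are linearly dependent, then one of them lies in the
span of the preceding ones, which has dimension $\leq r-1$. By independence,
this has probability at most $r\,p_{r-1}(k)$.
\par
Otherwise, condition on $Z_1$, \dots, $Z_r$. The span of the $Z_iv$ is a
proper subspace containing a point of the orbit of $v$, so it is not stable
under $G$. Hence the vector
$$
w=Z_1v\wedge\cdots\wedge Z_rv\in\ext{r}V,
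$$
which determines this span, is not fixed by $G$. If all the $YZ_iv$ lie in
$W$, then $Yw$ lies on the line $\ext{r}W$. By Proposition~\ref{pr-lines},
this has conditional probability at most $2\rho^l$, which
proves~(\ref{eq-rec}).
\end{proof}

\section{Reducible characteristic polynomials}\label{sec-reducible}

A hypersurface becomes a hyperplane in a space of functions on $G$. This
linearization is standard, and is used for the same purpose
in~\cite[\S 3]{aoun}.

\begin{proof}[Proof of Theorem~\ref{th-escape}]
We may assume $D\geq 1$. Let $G$ act on functions $h\,:\,G\to\Rr$ by
$(g\cdot h)(x)=h(xg)$, and let $V$ be the span of the orbit of $f$. Its
elements are restrictions of polynomials of degree $\leq D$, so
$\dim V\leq (D+1)^{n^2}$. For $u$ elementary, $h\in V$ and $x\in G$, the
function
$$
t\mapsto (u^t\cdot h)(x)=h(x+tx(u-1))
$$
is a polynomial of degree $\leq D$. Evaluations at points of $G$ span the
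dual of $V$, so $V$ is polynomial of degree $\leq D$.
\par
Let $W=\{h\in V\mid h(1)=0\}$. Then $f(g)=0$ if and only if $g\cdot f\in W$.
In particular $W\neq V$, and Proposition~\ref{pr-subspaces} applies with
$v=f$.
\end{proof}

The last ingredient is an explicit form of Rivin's observation.

\begin{lemma}\label{lm-hyper}
The polynomial
$$
f(g)=\prod_{r=1}^{n-1}\det\bigl(1-\ext{r}(g^2)\bigr)
$$
vanishes at every $g\in G$ with reducible characteristic polynomial, but not
on all of $G$.
\end{lemma}

\begin{proof}
Let $\alpha_1$, \dots, $\alpha_n$ be the eigenvalues of $g\in G$, and write
$\alpha_I=\prod_{i\in I}\alpha_i$. Then
$$
f(g)=\prod_I(1-\alpha_I^2),
$$
where $I$ runs over the non-empty proper subsets of $\{1,\ldots,n\}$. The
constant term of a monic factor of $\det(T-g)$ in $\Zz[T]$ divides
$\det g=1$. So the roots of a non-trivial factor give a set $I$ with
$\alpha_I=\pm 1$, and $f(g)=0$.
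\par
Now let $g\in G$ be the companion matrix of $T^n-3T^{n-1}+(-1)^n$. On the
unit circle the middle term dominates the sum of the other two, so by
Rouch\'e's theorem $n-1$ of the roots have modulus $<1$. For each $I$, either
$I$ or its complement involves only these roots. As the product of all the
roots is $1$, we get $|\alpha_I|\neq 1$ in both cases, and $f(g)\neq 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}]
Theorem~\ref{th-escape}, applied to the polynomial of Lemma~\ref{lm-hyper},
gives~(\ref{eq-main}). The right-hand side of~(\ref{eq-main}) is summable
over $k$, and the Borel--Cantelli lemma gives the last assertion.
\end{proof}

\begin{remark}\label{rm-limits}
The sieve keeps two advantages. First, our constant $c$ is effective, but for
elementary generators and large $n$ it is much smaller than the one which
Kowalski derives from explicit Kazhdan constants. Second, the sieve applies
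to sets which lie on no hypersurface. Our argument does not give the bound
for matrices with a square entry~\cite[Th.~1.3]{kowalski}. Nor does it give
the analogue of Theorem~\ref{th-main} for symplectic matrices of size at
least $4$: their eigenvalues come in inverse pairs, so the polynomial of
Lemma~\ref{lm-hyper} vanishes on all of them.
\end{remark}

\appendix
\section{The abstract large sieve inequality}

This Appendix is independent of the rest of the paper. In~\cite[\S
2]{kowalski}, the sieve inequality is proved with two lemmas and an induction
on the number of prime factors. It also follows from one application of
Cauchy's inequality to an explicit test function. For the integers, this
combination of Selberg's weights with the large sieve goes back to
Kobayashi~\cite{kobayashi} (see also~\cite{motohashi}), and we claim no
novelty for it.
\par
Let $(X,\mu)$ be a finite measure space, $\Lb^*$ a finite set and $\Lb$ a
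family of subsets of $\Lb^*$. For $\ell\in\Lb^*$, let $Y_\ell$ be a finite
set with a positive probability density $\nu_\ell$, and let
$F_\ell\,:\,X\to Y_\ell$ be measurable (this is $\rho_\ell\circ F$
in~\cite{kowalski}). Let $\bon_\ell^*$ be an orthonormal basis of the
functions of mean zero in $L^2(Y_\ell,\nu_\ell)$. For $m\in\Lb$, write
$F_m=(F_\ell)_{\ell\in m}$, and let $\bon_m^*$ be the set of functions
$\bigotimes_{\ell\in m}\varphi_\ell$ with $\varphi_\ell\in\bon_\ell^*$. Empty
products are equal to $1$.

\begin{proposition}
Suppose that $\Delta\geq 0$ satisfies
$$
\sum_{m\in\Lb}\sum_{\varphi\in\bon_m^*}
\Bigl|\int_X\alpha\cdot(\varphi\circ F_m)\,d\mu\Bigr|^2
\leq\Delta\int_X|\alpha|^2d\mu
$$
for all $\alpha\in L^2(X,\mu)$. Given subsets $\Omega_\ell\subset Y_\ell$,
let $Z$ be the set of $x\in X$ with $F_\ell(x)\notin\Omega_\ell$ for all
$\ell\in\Lb^*$. Then
$$
\mu(Z)\leq\Delta H^{-1},\qquad\text{where}\quad
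H=\sum_{m\in\Lb}\prod_{\ell\in m}h_\ell,\quad
h_\ell=\frac{\nu_\ell(\Omega_\ell)}{1-\nu_\ell(\Omega_\ell)}.
$$
\end{proposition}

\begin{proof}
We may assume that $H>0$, and that $\Omega_\ell\neq Y_\ell$ for all $\ell$
(otherwise $Z$ is empty). Let $\psi_\ell$ equal $-1$ on $\Omega_\ell$ and
$h_\ell$ elsewhere. It has mean zero, and $\|\psi_\ell\|^2=h_\ell$. We can
therefore expand
$$
\bigotimes_{\ell\in m}\psi_\ell
=\sum_{\varphi\in\bon_m^*}\beta(m,\varphi)\varphi,\qquad\text{with}\quad
\sum_{m\in\Lb}\sum_{\varphi\in\bon_m^*}|\beta(m,\varphi)|^2=H.
$$
For $x\in Z$, this tensor product takes the value $\prod_{\ell\in m}h_\ell$
at $F_m(x)$. So Cauchy's inequality and the hypothesis for
$\alpha=\charfun_Z$ give
$$
H\mu(Z)=\sum_{m\in\Lb}\sum_{\varphi\in\bon_m^*}
\beta(m,\varphi)\int_Z\varphi\circ F_m\,d\mu
\leq H^{1/2}\bigl(\Delta\mu(Z)\bigr)^{1/2},
$$
and the result follows.
\end{proof}

\end{document}
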